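# Profinite and pseudofinite groups of finite dp-rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify, up to finite index, the profinite groups that have finite dp-rank when equipped with a uniformly definable fundamental system of open subgroups. This extends Clausen's classification from dp-rank 1 to every finite dp-rank. The main step is a structure theorem for classes of finite groups of finite dp-rank.

## 1. Introduction

Following Macpherson and Tent, we view a profinite group $G$ with a fundamental system $(K_i)_{i\in I}$ of open subgroups as a two-sorted structure $(G,I)$, with the group operation and the relation $x\in K_i$. Its *dp-rank* is the dp-rank of the group sort. The *rank* of a finite or profinite group is the least $r$ such that every closed subgroup is topologically $r$-generated. A pro-$p$ group has finite rank if and only if it is $p$-adic analytic [DDMS].

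**Previous results.**

* Clausen [C] proved that if $(G,I)$ is dp-minimal, then $G$ has an open subgroup isomorphic to $\mathbb F_p^{\omega}$ or to $\prod_p(\mathbb Z_p^{\alpha_p}\times A_p)$, with $\alpha_p<\omega$ and $A_p$ a finite abelian $p$-group. Conversely, each of these groups has a dp-minimal fundamental system.
* Macpherson and Tent [MT2] treated the case where $I$ indexes *all* open subgroups. Then $(G,I)$ is NIP if and only if $G$ is virtually a finite product of compact $p$-adic analytic groups. For arbitrary $I$ they proved that NIP implies virtually prosoluble, and remarked that any version of their classification seems difficult in that generality.
* In a class of finite groups with NIP ultraproducts, the soluble radical has bounded index [MT1].

The later work of Stonestrom [St] and Wagner [W] on virtual nilpotency concerns dp-rank 1. For arbitrary fundamental systems of dp-rank at least 2, I know of no earlier structure theorem beyond virtual prosolubility.

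**New results.**

**Theorem A.** *For a profinite group $G$, the following are equivalent.*

1. *Some open subgroup of $G$ has a fundamental system of open subgroups with which it has finite dp-rank.*
2. *$G$ has an open subgroup isomorphic to*
$$B\times\prod_{p\text{ prime}}P_p,$$
*where $B$ is a countably based abelian profinite group of finite exponent, each $P_p$ is a $p$-adic analytic pro-$p$ group, and all but finitely many $P_p$ are abelian.*

**Theorem B.** *Let $\mathcal C$ be a class of finite groups whose ultraproducts have finite dp-rank as pure groups. There is $r$ such that every $G\in\mathcal C$ has a nilpotent normal subgroup $H$ of index at most $r$ for which $H/Z(H)$ has rank at most $r$ and order divisible only by primes $\le r$.*

**Corollary C.** *Dp-minimal pseudofinite groups are abelian-by-finite. So are pseudofinite groups of finite dp-rank and finite exponent.*

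Macpherson and Tent ask in [MT2] whether $C_p\wr\mathbb Z_p$, or a certain group $(\prod_i C_{q_i})\rtimes\mathbb Z_p$ that is not virtually pronilpotent, admits an NIP fundamental system. By Theorem A, neither admits one of finite dp-rank. The general NIP question is not settled here.

The central step is Theorem 4.2, which says that definable bilinear maps of prime exponent are virtually zero. Its proof uses characters that need not be definable. Several other ingredients adapt known ideas: bounds on lattices of definable subgroups [KS, J], Myasnikov's interpretation of scalars from a bilinear map [M], Zilber's field construction, and a second-moment estimate from sum-product theory. The classification of finite simple groups is used only through [MT1].

## 2. Conventions and standard facts

In Sections 2–6, fix a nonprincipal ultraproduct $G$, over $\mathbb N$, of finite groups, and assume that $G$ has finite dp-rank. *Definable* means definable with parameters in $G^{\rm eq}$.

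An *internal* object is an ultraproduct of objects in the factors. Definable sets are internal and have cardinalities in $\mathbb N^*$. Theorems on finite groups transfer to internal groups; generation, $p$-groups, composition factors and radicals are understood internally. The word *finite* keeps its literal meaning. We write $a=O(b)$ if $a\le Cb$ for a standard $C$.

We use *overspill*: an internal set of standard integers is finite, and an internal subset of $\mathbb N^*$ containing all infinite integers contains a standard one. We also use *saturation*: a countable cover of a definable set by definable sets has a finite subcover.

The following facts are known; see [S1] and [KOU] for the first three.

**(D1)** The dp-rank $\operatorname{dp}X$ of a definable set is finite, and is $0$ exactly when $X$ is finite. It is additive on products and does not increase on passing to subsets or definable images. Finite-to-one definable surjections preserve it.

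**(D2)** In any structure, suppose $\operatorname{dp}X\le d$, and fix a uniformly definable family of subsets of $X$. For some $k$, the family contains no array $(X_{j,s})_{0\le j\le d,\,1\le s\le k}$ in which each row is pairwise disjoint and every intersection $\bigcap_jX_{j,s(j)}$ is nonempty.

**(BS)** In a uniformly definable family of subgroups, the intersection of any internal subfamily equals the intersection of finitely many of its members. This is the Baldwin–Saxl theorem, applied in the factors.

In particular, centralizers of internal sets are definable. If all members of the subfamily have finite index, so does their intersection. Hence a definable subgroup of finite index can be shrunk to one invariant under a given definable group of automorphisms.

**(F)** There is no infinite definable field, since pseudofinite fields have the independence property [D].

**(R)** The soluble radical of $G$ has finite index. Otherwise, take a subsequence of the factors whose theories converge to $\operatorname{Th}(G)$ and whose radicals have unbounded index. This contradicts the result of [MT1, Proposition 1.2] quoted above.

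Call an internal group **thin** if, for some standard $r$, it has rank at most $r$ and all prime divisors of its order are at most $r$. Thinness passes to internal subgroups, quotients and extensions. We need two further properties.

**(T1)** *The internal automorphism group of a thin abelian group is thin.* Indeed, the automorphism group of a finite abelian $p$-group of rank $r$ is a quotient of a closed subgroup of $\mathrm{GL}_r(\mathbb Z_p)$, which has finite rank.

**(T2)** *A thin group of finite exponent is finite.* Indeed, each Sylow subgroup has a self-centralizing abelian normal subgroup, and that subgroup is finite.

## 3. Detecting subgroups by characters

In Sections 3 and 4, all groups are abelian.

An infinite definable group is **uniform** if any two of its infinite definable subgroups have infinite intersection. A quotient of a uniform group by a finite subgroup is uniform. So is any infinite group that maps definably to a uniform group with finite kernel.

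A definable subgroup is **essential** if it has infinite intersection with every infinite definable subgroup. Essential subgroups are closed under finite intersections and under preimages by definable homomorphisms.

**Lemma 3.1.** *Every infinite definable group $W$ has a uniform subgroup. If $W$ is not uniform, it has an essential subgroup $E$ with definable quotients $W_1,W_2$ such that $\operatorname{dp}W_i<\operatorname{dp}W$ and $E\to W_1\times W_2$ has finite kernel.*

*Proof.* Choose infinite definable $A_1,\dots,A_n\le W$ whose sum map $\prod A_i\to W$ has finite kernel, with $n$ maximal. This is possible since $n\le\operatorname{dp}W$. By maximality, each $A_i$ is uniform and $E=\sum A_i$ is essential.

If $W$ is not uniform, then $n\ge2$. Put $W_1=E/A_1$ and $W_2=E/\sum_{i>1}A_i$. Both are infinite, and $E\to W_1\times W_2$ is surjective with finite kernel. Apply (D1). ∎

A *character* is an internal homomorphism to $(\mathbb Q/\mathbb Z)^*$, the ultrapower of $\mathbb Q/\mathbb Z$.

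**Lemma 3.2.** *Let $\mathcal H$ be a uniformly definable family of subgroups of $W$. There are finitely many characters of $W$ whose common kernel contains no infinite member of $\mathcal H$. If $W$ is uniform, one character suffices.*

*Proof.* Suppose $W$ is uniform. For every infinite $K\in\mathbb N^*$, the members of $\mathcal H$ of size greater than $K$ have nonzero intersection, by (BS). By overspill, this holds for some standard $K$. Choose $w\neq0$ in that intersection and a character not vanishing at $w$.

In general, induct on $\operatorname{dp}W$, the finite case being trivial. If $W$ is infinite and not uniform, take $E,W_1,W_2$ from Lemma 3.1. For infinite $A\in\mathcal H$, the image of $A\cap E$ in some $W_i$ is infinite. Apply induction to these families of images, pull the characters back to $E$, and extend them to $W$. ∎

**Lemma 3.3.** *Let $(f_a)$ be a definable family of homomorphisms $V\to W$. There is a definable $V_0\le V$ of finite index with the following property: for every definable $V_1\le V$ of finite index, the maps $f_a$ that vanish on $V_1$ have only finitely many restrictions to $V_0$.*

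*Proof.* Let $\chi$ be the tuple of characters given by Lemma 3.2 for the images of the maps $f_a-f_{a'}$. If $\chi f_a=\chi f_{a'}$, then $f_a-f_{a'}$ has finite image. By (BS), the common kernel $V_0$ of all these differences is definable and has finite index. Thus $\chi f_a$ determines $f_a|_{V_0}$. If $f_a$ vanishes on $V_1$, then $\chi f_a$ factors through $V/V_1$, leaving finitely many possibilities. ∎

## 4. Bilinear maps

Let $b:U\times V\to W$ be definable and bilinear. We write $uv=b(u,v)$, regard $u$ as a homomorphism $V\to W$, and write $\perp$ for annihilators.

Call $b$ **virtually zero** if it vanishes on $U_0\times V_0$ for some definable subgroups of finite index. By (BS), this holds whenever every $uV$ is finite.

Call $b$ **left faithful** if $V_1^\perp$ is finite for every definable $V_1\le V$ of finite index. Define **right faithful** symmetrically. We use the following observations and their mirror images.

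* We can *make $b$ left faithful* by passing to $(U/V_0^\perp)\times V_0\to W$, with $V_0$ from Lemma 3.3. This preserves right faithfulness and does not affect whether $b$ is virtually zero.
* If $b$ is right faithful, every internal set of elements $v$ with $Uv$ finite is finite. Indeed, its annihilator has finite index by (BS).
* Right faithfulness survives replacing $U$ by a definable subgroup of finite index, $V$ by a definable subgroup, or $W$ by its quotient by a finite subgroup.
* A right faithful map with $V$ infinite is not virtually zero.

**Lemma 4.1 (Rigidity).** *Suppose $W$ is uniform and $b:U\times V\to W$ is right faithful. For every definable bilinear $b':U'\times V\to W$, there are definable subgroups $U_0'\le U'$ and $V_1\le V$ of finite index such that*
$$\forall u'\in U_0'\ \ \exists u\in U\ \ \forall v\in V_1\qquad b'(u',v)=b(u,v).$$
*If $b$ is also left faithful, then $|U|=O(|V|)$.*

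*Proof.* By Lemma 3.2, choose one character $\chi$ that is nontrivial on each infinite group of the form $Uv$ or $\operatorname{Im}(b'(u',\cdot)-b(u,\cdot))$.

Every $v$ in the right kernel of the pairing $\chi b$ has $Uv$ finite, so this kernel is finite. By duality for finite abelian groups, the map $u\mapsto\chi b(u,\cdot)$ from $U$ to the character group of $V$ has finite cokernel.

Hence, for $u'$ in a subgroup of finite index, there is $u$ with $\chi b'(u',\cdot)=\chi b(u,\cdot)$. For every such pair, $b'(u',\cdot)-b(u,\cdot)$ has finite image. Let $V_1$ be the common kernel of all these differences. It is definable and of finite index by (BS). Let $U_0'$ consist of those $u'$ that agree on $V_1$ with some $u\in U$.

If $b$ is left faithful, then the left kernel of $\chi b$ is also finite, which gives $|U|=O(|V|)$. ∎

**Theorem 4.2.** *For a standard prime $p$, every definable bilinear map of $\mathbb F_p$-vector spaces is virtually zero.*

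*Proof.* Suppose not. Let $d$ be the least dp-rank of the target of a counterexample, so $d\ge1$. Call a counterexample $b:U\times V\to W$ *minimal* if $\operatorname{dp}W=d$.

**Step 1. The target of every minimal counterexample is uniform.**

Make $b$ left faithful; $U$ remains infinite. If $W$ is not uniform, take $E,W_1,W_2$ from Lemma 3.1. By (BS), the group $U'=\{u:uV\subseteq E\}$ is a finite intersection of essential subgroups of $U$. So it is infinite, and $U'\times V\to E$ is not virtually zero. As $E\to W_1\times W_2$ has finite kernel, one of the maps $U'\times V\to W_i$ is not virtually zero. This contradicts the choice of $d$.

**Step 2. Every minimal counterexample is virtually zero modulo $u_1V$ for some $u_1\in U$. Symmetrically, it is virtually zero modulo some $Uv_1$.**

If $A=\sum_iu_iV$ and $B_i=\sum_{j\ne i}u_jV$, then the natural map
$$A\longrightarrow\prod_i A/B_i\tag{1}$$
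is surjective.

Choose $u_1,\dots,u_d$ maximizing $|u_1V+\dots+u_dV|$. Add any $u_0\in U$ and apply (1) to these $d+1$ elements. By (D1), some $A/B_i$ is finite. Since $|B_i|\le|B_0|$, the quotient $A/B_0$ is finite. Thus every $u_0V$ is finite modulo $B_0$, and $b$ is virtually zero modulo $B_0$.

Now take $n\ge 1$ least such that $b$ is virtually zero modulo a group $A=u_1V+\dots+u_nV$. On subgroups of finite index, $b$ takes values in $A$. It is not virtually zero modulo any $B_i$, so $\operatorname{dp}(A/B_i)\ge d$. By (1), $nd\le d$. Hence $n=1$.

**Step 3. Normalization.**

Take a minimal counterexample, make it right faithful, and replace $V$ by a uniform subgroup. By Step 2, we may pass to subgroups of finite index in $U$ and $V$ and shrink $W$ so that $|W|=O(|V|)$. Then make the map left faithful. It is still a minimal counterexample, so $W$ is uniform.

If $U_1\le U$ is definable of finite index, then $U_1^\perp$ is finite and is a finite intersection of kernels of elements of $U_1$. Since $V$ is uniform, we obtain:

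$$\text{every definable finite-index subgroup of }U\text{ has an element with finite kernel.}\tag{2}$$

In particular $|V|=O(|W|)$. So an internal homomorphism $V\to W$ has finite kernel if and only if it has finite cokernel.

Take $v_1$ from Step 2. By (2), $Uv_1$ has finite index in $W$. Since $|U|=O(|V|)$ by Lemma 4.1, the map $u\mapsto uv_1$ has finite kernel. Therefore $U$ is uniform too.

**Step 4. Construction of a ring.**

For internal linear maps, write $f\equiv g$ if $f-g$ has finite image. Fix $u_0\in U$ with finite kernel $K$. Choose an internal linear map $s:W\to V$ with $su_0\equiv 1_V$ and $u_0s\equiv1_W$.

The internal linear maps $V\to W$, modulo $\equiv$, form an associative $\mathbb F_p$-algebra $Q$ with product $f*g=fsg$ and identity $u_0$. Its units are the maps with finite kernel, and $f*g$ is a unit only if both $f$ and $g$ are.

Put $Z=\{u\in U:u\equiv0\}$ and $\bar U=U/Z\subseteq Q$. By left faithfulness, each set $\{u:|uV|\le k\}$ with $k$ standard is finite. So $Z$ is countable, and every definable subset of $Z$ is finite by saturation.

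Call a countable union of definable sets *$\sigma$-definable*. The relation $a*x\equiv y$ on $U^3$ is $\sigma$-definable, because it holds exactly when the definable group
$$\{av'-yv:\ v,v'\in V,\ u_0v'=xv\}$$
is finite. Indeed, the group of pairs $(v,v')$ occurring here is commensurable with the graph of $sx$.

Fix $a\in U$. By (BS), $V_0=\{v:Uv\subseteq u_0V\}$ has finite index. The map
$$U\times V_0\to W/aK,\qquad (x,v)\mapsto a\big(u_0^{-1}(xv)\big)$$
is definable and bilinear. Compare it with $b$ modulo $aK$ using Lemma 4.1. This shows that
$$U_a=\{x\in U:a*x\in\bar U\}$$
contains a definable subgroup of finite index. So $U_a$ is itself a definable subgroup of finite index.

To make this uniform in $a$, write $\{(a,x):x\in U_a\}$ as an increasing union of definable sets $D_k$. By saturation, for each $a$ the fibre $D_k(a)$ equals $U_a$ for large $k$. Hence the definable conditions "$D_k(a)$ is a subgroup of index at most $k$" cover $U$. Finitely many of them suffice. By (BS), $S=\bigcap_aU_a$ contains a definable subgroup of finite index, and so is definable of finite index. Now
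$$R=S/Z=\{q\in\bar U:\bar U*q\subseteq\bar U\}$$
is a subring of $Q$. We write its multiplication by juxtaposition.

Let $\mathfrak m\subseteq R$ consist of the elements with infinite kernel. It is closed under addition because $V$ is uniform. By the description of the units of $Q$, it is a two-sided ideal and $R/\mathfrak m$ has no zero divisors.

Moreover, $R/\mathfrak m$ is infinite. The preimage of $\mathfrak m$ in $S$ is a countable intersection of definable sets. If it had finite index, the same would be true of its complement, so it would be definable by saturation. This would contradict (2). In particular, every additive subgroup of finite index in $R$ contains a unit of $Q$.

**Step 5. Rigidity inside $R$.**

We claim:

(†) *If $\beta:R\times R\to R$ is bilinear and its graph pulls back to a $\sigma$-definable subset of $S^3$, then there are additive subgroups $R_0,R_1$ of finite index such that, for each $a\in R_0$, some $a'\in R$ satisfies $\beta(a,x)=a'x$ for all $x\in R_1$.*

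By saturation, a definable subset of the pulled-back graph already projects onto $S^2$. Regard it as a multivalued map. The differences between its values at a single point, and its failures of additivity in either variable, form definable subsets of $Z$. They therefore generate a finite group $Z_1$. So $\beta$ lifts to a definable bilinear map $S\times S\to S/Z_1$. After enlarging $Z_1$, multiplication lifts in the same way, to a map $\mu$.

The target $S/Z_1$ is uniform. Also $\mu$ is right faithful: a subgroup of finite index contains a unit of $Q$, so its annihilator is a definable subset of $Z$. Now Lemma 4.1 gives (†).

**Step 6. The contradiction.**

Apply (†) to $\beta(a,x)=xa$. Fix $a\in R_0$ and its $a'$. Given $y\in R$, choose $x\in R_1\setminus\mathfrak m$ with $yx\in R_1$. Then
$$a'yx=yxa=ya'x.$$
Cancelling $x$ shows that $a'$ is central. Then $xa=a'x=xa'$ gives $a=a'$. So $R_0$ is central.

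For $y,z\in R$, choose $x\in R_0\setminus\mathfrak m$ with $xy\in R_0$. Then $xyz=zxy=xzy$, so $R$ is commutative.

Consequently $\beta(a,x)=ax^p$ is bilinear. By (†), there are $a\notin\mathfrak m$ and $a'\in R$ such that $ax^p=a'x$ on a subgroup of finite index. The nonzero polynomial $aX^p-a'X$ then has infinitely many roots in the integral domain $R/\mathfrak m$, which is impossible. ∎

**Proposition 4.3.** *For every definable bilinear map $b:U\times V\to W$, there is a definable $U_0\le U$ of finite index such that $V/U_0^\perp$ is thin.*

*Proof.* Make $b$ right faithful, then factor out its left kernel. Both kernels are now trivial, and we must show that $V$ is thin.

For standard $p$, Theorem 4.2 applies to $U/pU\times V[p]\to W[p]$. By right faithfulness, $V[p]$ is finite. By overspill, it remains to show that no nonstandard prime $q$ divides $|V|$.

Let $\Lambda\subseteq\operatorname{End}(U)^{\rm op}\times\operatorname{End}(V)$ be the internal ring of pairs $(\alpha,\beta)$ satisfying $b(\alpha u,v)=b(u,\beta v)$ identically. By (BS), choose finite tuples $(u_i)$ and $(v_i)$ with trivial annihilators. Then $\alpha u$ is the unique $u'$ with $b(u',v_i)=b(u,\beta v_i)$ for all $i$, and symmetrically for $\beta v$. So $(\alpha,\beta)$ is uniformly definable from the tuple $(\alpha u_i,\beta v_i)_i$. That a tuple arises in this way is a first-order condition. Hence $\Lambda$ is a definable ring.

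If $q$ divides $|V|$, it divides the additive order of $1\in\Lambda$. So for some idempotent $e$ of the centre $Z(\Lambda)$, the ring $eZ(\Lambda)$ is local of residue characteristic $q$. Its residue field is definable. By (F), $q$ is standard. ∎

## 5. Actions on abelian groups

Let a definable group $\Gamma$ act definably by automorphisms on a definable abelian group $V$, and put $d=\operatorname{dp}V$. Say that $\Gamma$ **acts thinly** if $V/C_V(\Gamma_0)$ is thin for some definable $\Gamma_0\le\Gamma$ of finite index.

**Lemma 5.1.** *There is a standard $k$ with the following property. Let $L\le V$ be internal and $\Gamma$-invariant, and put $N=|\Gamma:C_\Gamma(L)|$. For any $g_1,\dots,g_k\in\Gamma$, there are $s\ne t$ with*
$$|(g_s-g_t)L|\le N^{2d+2}.$$

*Proof.* Take $k$ from (D2) for the family of sets
$$X_j(g,\bar v)=\Big\{\sum_{i=0}^dh_iv_i:\ h_i\in\Gamma,\ h_j=g\Big\}\qquad(0\le j\le d).$$
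Suppose the conclusion fails for $L$ and $g_1,\dots,g_k$. Choose $\bar v\in L^{d+1}$ uniformly at random, using internal counting.

Consider pairs $\bar h,\bar h'\in(\Gamma/C_\Gamma(L))^{d+1}$ such that $h_j=g_s$ and $h_j'=g_t$ for some $j$ and some $s\ne t$. For each such pair, the probability that $\sum_i(h_i-h_i')v_i=0$ is at most $1/|(g_s-g_t)L|<N^{-2d-2}$. There are at most $N^{2d+2}$ pairs, so some $\bar v$ avoids all these equations.

The array $X_j(g_s,\bar v)$ then has pairwise disjoint rows, while $\sum_jg_{s(j)}v_j$ lies in $\bigcap_jX_j(g_{s(j)},\bar v)$. This contradicts the choice of $k$. ∎

Call the action **steady** if $C_V(\Delta)/C_V(\Gamma)$ is finite for every definable $\Delta\le\Gamma$ of finite index.

**Lemma 5.2.** *Some definable subgroup of finite index in $\Gamma$ acts steadily. If $\Gamma$ acts steadily, its group of fixed points in $V/C_V(\Gamma)$ is thin.*

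*Proof.* Take $k$ from Lemma 5.1. Let $\Gamma_0$ be the intersection of all stabilizers $C_\Gamma(v)$ of index less than $k$. It has finite index by (BS).

Let $\Delta\le\Gamma_0$ be definable of finite index; we may assume it is normal in $\Gamma$. For $L=C_V(\Delta)$, the number $N$ in Lemma 5.1 is finite. Put
$$Y=\{g\in\Gamma:|(g-1)L|\le N^{2d+2}\}.$$
By (BS), $C_L(Y)$ has finite index in $L$. Among any $k$ elements of $\Gamma$, two satisfy $g_t^{-1}g_s\in Y$. So each element of $C_L(Y)$ has an orbit of size less than $k$, and is fixed by $\Gamma_0$. Thus $\Gamma_0$ acts steadily.

Now suppose $\Gamma$ acts steadily. Put $V_1=C_V(\Gamma)$ and $V_2/V_1=C_{V/V_1}(\Gamma)$. The map $(g,v)\mapsto(g-1)v$ is bilinear on $\Gamma/C_\Gamma(V_2)\times V_2$, and the first factor is abelian. By Proposition 4.3, $V_2/C_{V_2}(\Delta)$ is thin for some definable $\Delta$ of finite index. By steadiness, $V_2/V_1$ is thin. ∎

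**Lemma 5.3.** *If $\Gamma$ is abelian, a definable subgroup of finite index acts trivially on all composition factors of $V$.*

*Proof.* Let $L$ be a minimal nonzero internal submodule. The ring $F=\operatorname{End}_\Gamma(L)$ is an internal field over which $L$ is one-dimensional. The group $\Gamma$ acts through a subgroup $X\le F^\times$. Suppose $N=|X|$ is infinite. Lemma 5.1 gives $|L|\le N^{2d+2}$.

For a nonempty internal $Y\subseteq L$ and random $v\in L$, the expected number of solutions of $y+xv=y'+x'v$ with $y,y'\in Y$ and $x,x'\in X$ is
$$|Y|N+|Y|^2N(N-1)/|L|.$$
By Cauchy–Schwarz, some $v$ satisfies
$$|Y+Xv|>\tfrac12\min(|Y|N,|L|).$$
Starting from $Y=\{0\}$, we reach $|Y|>|L|/2$ in at most $2d+3$ steps. Then $Y+Y=L$. Thus
$$L=\Gamma v_1+\dots+\Gamma v_n$$
for a standard $n$, and $L$ is definable.

Each $\lambda\in F$ acts by $\sum g_iv_i\mapsto\sum g_i(\lambda v_i)$. Conversely, it is a first-order condition on $(w_i)\in L^n$ that $\sum g_iv_i\mapsto\sum g_iw_i$ defines a $\Gamma$-endomorphism. So $F$ is an infinite definable field, contradicting (F).

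Therefore $C_\Gamma(L)$ has finite index for every minimal $L$. It is the stabilizer of any nonzero element of $L$, so by (BS) the intersection of all the groups $C_\Gamma(L)$ is definable and of finite index. Finally, a finite commutative ring is a product of local rings, so every composition factor of $V$ occurs as a minimal submodule. ∎

**Proposition 5.4.** *If $\Gamma$ is abelian, it acts thinly.*

*Proof.* By Lemmas 5.3 and 5.2, we may assume that the action is steady and trivial on all composition factors. We show that $\bar V=V/C_V(\Gamma)$ is thin.

Every prime dividing $|\bar V|$ divides the order of $C_{\bar V}(\Gamma)$, which is thin. So it suffices to show that $\bar V[p]$ is finite for each standard prime $p$.

Let $V'$ be the preimage of $\bar V[p]$ in $V$. Apply Lemma 3.3 to the maps $g-1$ on $V'$, and shrink the resulting subgroup $V_0$ so that it is $\Gamma$-invariant. Put $\bar\Gamma=\Gamma/C_\Gamma(V_0)$. Then:

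$$\text{every definable finite-index subgroup of }V_0\text{ has finite centralizer in }\bar\Gamma.\tag{3}$$

On $V_0$ we have $p(g-1)=0$, and hence
$$g^{p^j}-1=(g-1)^{p^j}\qquad(j\in\mathbb N^*).\tag{4}$$
Each $g-1$ is internally nilpotent, so $\bar\Gamma$ is a $p$-group.

*The group $\bar\Gamma[p]$ is finite.* Choose a definable subgroup $E\le\bar\Gamma[p]$ of finite index acting steadily on $V_0$. The module $M=V_0/C_{V_0}(E)$ is killed by $p$, so $C_M(E)$ is finite by Lemma 5.2. By (BS), $C_M(E)=C_M(E_1)$ for a finite subgroup $E_1\le E$. The standard bound $\dim M\le|E_1|\dim C_M(E_1)$ for a $p$-group in characteristic $p$ shows that $M$ is finite. By (3), $E$ is finite.

*The group $\bar\Gamma$ is finite.* We now know that it has standard rank $r$. Let $p^e$ be its exponent, so that $|\bar\Gamma|\le p^{er}$, and suppose $e$ is infinite. Take $g$ of order $p^e$. Lemma 5.1, applied to $1,g,\dots,g^{k-1}$, gives $h=g^j$ with $0<j<k$ and
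$$|(h-1)V_0|\le p^{er(2d+2)}.$$
The order of $h$ is $p^f$, with $e-f$ standard. By (4), $(h-1)^{p^{f-1}}\ne0$. The nonzero images of the successive powers of $h-1$ strictly decrease, so
$$|(h-1)V_0|\ge p^{p^{f-1}}.$$
Thus $p^{f-1}\le er(2d+2)$, which is impossible for infinite $e$.

So $C_\Gamma(V_0)$ has finite index. By steadiness, $V_0$ has finite image in $\bar V$. Hence $\bar V[p]$ is finite. ∎

**Proposition 5.5.** *If $\Gamma$ has a finite series of definable normal subgroups whose factors are each abelian or thin, then it acts thinly.*

*Proof.* First suppose $\Gamma$ is thin. Each $g\in\Gamma$ lies in the definable abelian group $Z(C_\Gamma(g))$. By Proposition 5.4, there is a standard $m$ such that $V/C_V(g^{m!})$ has rank at most $m$ and involves only primes $\le m$. By overspill, one $m$ works for all $g$.

By (BS), the $\Gamma$-invariant group $C=\bigcap_gC_V(g^{m!})$ has thin quotient $V/C$. The group $\Gamma/C_\Gamma(C)$ is thin of finite exponent, so it is finite by (T2).

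In general, induct on the length of the series. Let $\Gamma'$ be its penultimate term. By induction and (BS), there is a definable $\Delta\le\Gamma'$ of finite index, normal in $\Gamma$, with $V/C_V(\Delta)$ thin. The group $\Gamma/\Delta$ is thin or finite-by-abelian. In the latter case all its element centralizers have finite index, so its centre does too, by (BS). In either case it acts thinly on $C_V(\Delta)$, and the result follows. ∎

## 6. Finite and pseudofinite groups

**Lemma 6.1.** *Suppose $\Gamma$ has a finite series of definable normal subgroups whose factors are abelian, except that the top factor may instead be thin. Then $\Gamma$ has a definable subgroup $H$ of finite index with $H/Z(H)$ thin.*

*Proof.* Induct on the length, the case of length one being trivial. Let $A$ be the bottom abelian term. Apply induction to $\Gamma/A$ and Proposition 5.5 to the action on $A$. After replacing $\Gamma$ by a definable subgroup of finite index, and $A$ by its intersection with that subgroup, we have
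$$\Gamma/N\ \text{ and }\ A/A_0\ \text{ thin},\qquad\text{where } N/A=Z(\Gamma/A),\quad A_0=A\cap Z(\Gamma).$$

Put $N_1=C_N(A/A_0)$. By (T1), $\Gamma/N_1$ is thin. For each $g\in\Gamma$, the map $x\mapsto[x,g]A_0$ is a homomorphism $N_1\to A/A_0$. The common kernel $N_2$ of these maps is normal in $\Gamma$. By (BS), $N_1/N_2$ is thin, and hence so is $\Gamma/N_2$.

Commutation now induces a bilinear map of abelian groups
$$\Gamma/C_\Gamma(N_2)\ \times\ N_2/C_{N_2}(\Gamma)\longrightarrow A_0.$$
Proposition 4.3 gives a definable $H\le\Gamma$ of finite index with $N_2/C_{N_2}(H)$ thin. Since $H\cap C_{N_2}(H)\le Z(H)$, the quotient $H/Z(H)$ is thin. ∎

Thinness of $H/Z(H)$ passes to definable subgroups of $H$. So, by (BS), we may take $H$ normal in any given definable group in which $\Gamma$ is normal.

**Theorem 6.2.** *The group $G$ has a definable normal subgroup $H$ of finite index with $H/Z(H)$ thin.*

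*Proof.* Choose an internal abelian normal subgroup $A_1$ of $G$ of *largest order*. For $i=1,2$, choose a maximal internal abelian normal subgroup $A_{i+1}/A_i$ of $G/A_i$. A maximal abelian normal subgroup is the centre of its centralizer, so all the $A_i$ are definable. By Lemma 6.1, it suffices to show that $G/A_1$ is thin.

Apply Lemma 6.1 to $A_3$. We obtain $N\le A_3$ of finite index, normal in $G$, with $N/Z(N)$ thin. The product $Z(N)\cdot(A_1\cap N)$ is abelian and normal in $G$. Its order is therefore at most $|A_1|=O(|A_1\cap N|)$. So $Z(N)$ has finite image modulo $A_1$, and $A_3/A_1$ is thin.

Let $C=C_G(A_3/A_1)$. Maximality of $A_2/A_1$ gives $C\cap A_3\le A_2$. Thus $CA_2/A_2$ centralizes $A_3/A_2$ and meets it trivially. By maximality of $A_3/A_2$, it contains no nontrivial internal abelian normal subgroup of $G/A_2$. It therefore meets the image of the soluble radical of $G$ trivially, and is finite by (R). Hence $C/A_1$ is thin.

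Finally, put $K=C_G(A_2/A_1)\cap C_G(A_3/A_2)$. By (T1), $G/K$ is thin. Choose finitely many internal generators $x_1,\dots,x_r$ of $A_3/A_1$. The map $g\mapsto([x_i,g])_i$ is a homomorphism $K\to(A_2/A_1)^r$ with kernel $C$. So $K/C$ is thin, and therefore $G/A_1$ is thin. ∎

**Proof of Theorem B.** Suppose the theorem fails. Choose $G_n\in\mathcal C$ for which the conclusion fails with $r=n$. Apply Theorem 6.2 to an ultraproduct of the $G_n$, and put $T=H/Z(H)$.

The chief factors of $T$ have bounded finite order: the abelian ones by thinness, and the others by (R). The Fitting subgroup $F(T)$ is the intersection of their centralizers. So $T/F(T)$ has finite exponent, and is finite by (T2).

The preimage of $F(T)$ in $H$ is internally nilpotent, is normal of finite index in $G$, and has thin central quotient. By Łoś's theorem, a single standard $r$ works for almost all $G_n$. This is a contradiction. ∎

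**Proof of Corollary C.** Pass to an elementarily equivalent ultraproduct $G$ and take $H$ from Theorem 6.2. There is a definable abelian normal subgroup $A$ with $G/A$ of finite exponent. For dp-minimal groups this is [S2, Proposition 3.1]; in the other case take $A=1$. By (T2), the definable abelian group $(A\cap H)Z(H)$ has finite index. Having a definable abelian subgroup of finite index is preserved by elementary equivalence. ∎

## 7. Proof of Theorem A

### 7.1. From (1) to (2)

We may assume that $(G,I)$ itself has dp-rank $d<\omega$.

**Lemma 7.1.** *There is no chain $A_0>A_1>\dots>A_{d+1}$ of closed definable abelian subgroups of $G$ with all successive indices infinite.*

*Proof.* Suppose there is one, and write $A_0$ additively. Fix $k$. Starting from $L_{d+1}=A_0$, choose successively $L_d\ge\dots\ge L_0$, each of the form $K_i\cap A_0$, so that $A_j\cap L_{j+1}$ contains elements $a_{j,1},\dots,a_{j,k}$ that are distinct modulo
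$$H_j=A_{j+1}+L_j.$$
This is possible because $A_j\cap L_{j+1}$ has infinite image modulo the closed subgroup $A_{j+1}$.

For $l\ne j$ we have $a_{j,s}\in H_l$. So the cosets $a_{j,s}+H_j$ form an array with disjoint rows, and $\sum_ja_{j,s(j)}$ lies in every coset along the path $s$. As $k$ is arbitrary, this contradicts (D2). ∎

The normal cores of the $K_i$ are uniformly definable and form a fundamental system. By Baldwin–Saxl, only finitely many have any given index. So we can choose among them a descending fundamental sequence $(N_n)$.

Every ultraproduct of the groups $G/N_n$ is a definable quotient of the group sort in an ultrapower of $(G,I)$. Thus Theorem B applies, with some constant $r$. The properties in its conclusion pass to images in quotient groups. By König's lemma, we can choose the subgroups compatibly for all $n$.

Their inverse limit is an open pronilpotent subgroup
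$$H=\prod_pH_p$$
such that every $H_p/Z(H_p)$ has finite rank and $H_p$ is abelian for $p>r$.

The group $Z=Z(H)$ is closed and definable. By Lemma 7.1, there is $m\ge1$ such that $mZ/nmZ$ is finite for every $n\ge1$. Hence every Sylow subgroup of $mZ$ is finitely generated. Put $B_p=Z[m]\cap H_p$. Since $Z(H_p)/B_p\cong mZ(H_p)$, the group $H_p/B_p$ has finite rank.

For $p\nmid m$ we have $B_p=1$, and we put $P_p=H_p$.

For $p\mid m$, choose a finitely generated closed subgroup $P_p$ with $P_pB_p=H_p$. Pro-$p$ groups of finite rank are finitely presented [DDMS, Chapter 4]. So $P_p\cap B_p$ is finitely generated as a closed normal subgroup of $P_p$. It is central and of finite exponent, hence finite. In particular, $P_p$ has finite rank. Choose an open $B_p'\le B_p$ meeting $P_p$ trivially. Then $P_p\times B_p'$ is open in $H_p$.

Thus $\big(\prod_{p\mid m}B_p'\big)\times\prod_pP_p$ is an open subgroup of the form required in (2).

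### 7.2. From (2) to (1)

**Lemma 7.2.** *The group $B=(\mathbb Z/p^n)^\omega$, with the subgroups $K_i=\{x:x_j=0\text{ for all }j<i\}$, has dp-rank at most $n$.*

*Proof.* Put $v(x)=\min\{i:x_i\ne0\}$ and $v(0)=\infty$. Consider the two-sorted structure consisting of the group $B$, the map $v$, and $(\omega\cup\{\infty\},<,0,\infty,\mathrm{succ})$.

*This structure eliminates quantifiers.* Let $M,N$ be models of its theory, with $N$ being $|M|^+$-saturated. Let $f$ embed a substructure of $M$, with group sort $A$, into $N$. We show that $f$ extends to $M$. By quantifier elimination for the order, we may assume that $f$ is defined on the whole value sort.

If $A$ is not the whole group, choose $x\notin A$ with $px\in A$. It suffices to find $y\in N$ with
$$py=f(px),\qquad v(y-f(a))=f(v(x-a))\quad(a\in A).$$
Indeed, multiplication by an integer prime to $p$ preserves $v$, so $x\mapsto y$ then extends $f$.

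By saturation, consider only finitely many $a$. Translating $x$, we may assume that the largest of the values $v(x-a)$ is $i=v(x)$. The map $f$ induces an embedding of the image of $A\cap K_i$ in $K_i/K_{i+1}$ into $K_{f(i)}/K_{f(i)+1}$. Both quotients are cyclic of order $p^n$, so this extends to an isomorphism $\tau$ between them.

Choose $y$ in the coset $\tau(x+K_{i+1})$. It satisfies the required valuation conditions. This is clear when $v(a)<i$; otherwise $x\not\equiv a\pmod{K_{i+1}}$, and $\tau$ preserves this inequality. Furthermore,
$$f(px)-py\in K_{f(i)+1}[p^{n-1}]=pK_{f(i)+1}.$$
We can therefore adjust $y$ within its coset so that $py=f(px)$. This proves quantifier elimination.

*The rank bound.* Let $(F,\nu)$ be an algebraically closed valued field extending $\mathbb F_p((t))$, with $\nu(t)=1$. It is dp-minimal [S1]. On the Witt vectors $W_n(F)$, whose underlying set is $F^n$, define
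$$w(z_0,\dots,z_{n-1})=\min_j\nu(z_j)/p^j.$$
Identify $\mathbb Z/p^n$ with $W_n(\mathbb F_p)$, and write $[a]$ for the Teichmüller lift. Consider the homomorphism
$$\iota:B\to W_n(\mathbb F_p[[t]]),\qquad \iota(x)=\sum_ix_i[t^i].$$
If $v(x)=i<\infty$, then $\iota(x)=[t^i]z$, where $z$ has integral coordinates and nonzero reduction modulo $t$. Since $[a]z=(a^{p^j}z_j)_j$, we get $w(\iota(x))=v(x)$.

Thus our structure embeds in one interpretable in $F$, with group sort $F^n$. Dp-rank is witnessed by ict-patterns [S1, Chapter 4]. By quantifier elimination their formulas may be taken quantifier-free, so their finite parts persist under this embedding. Hence $\operatorname{dp}B\le\operatorname{dp}F^n=n$. ∎

Now assume (2). By [RZ, Corollary 4.3.9], $B$ is a finite product of groups $(\mathbb Z/p^n)^\kappa$ with $\kappa\le\omega$. Every pro-$p$ group of finite rank has an open uniformly powerful subgroup [DDMS]. So $G$ has an open subgroup that is a finite direct product of groups of three kinds, each having a fundamental system of finite dp-rank:

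* Groups $(\mathbb Z/p^n)^\omega$, by Lemma 7.2.
* Uniformly powerful pro-$p$ groups. With the family of all their open subgroups, these are interpretable in the dp-minimal structure $\mathbb Q_p^{\rm an}$ [MT2, Proposition 1.2 and Section 3].
* A group $\prod_p(\mathbb Z_p^{\alpha_p}\times A_p)$, by Clausen's theorem.

Give the product the fundamental system consisting of products of basic subgroups. The resulting structure is interpretable in the disjoint union of the finitely many factor structures. By subadditivity [KOU], it has finite dp-rank. This proves Theorem A. ∎

## References

[C] T. Clausen, *Dp-minimal profinite groups and valuations on the integers*, arXiv:2008.08797.

[D] J.-L. Duret, *Les corps faiblement algébriquement clos non séparablement clos ont la propriété d'indépendance*, in Lecture Notes in Math. 834, Springer, 1980.

[DDMS] J. Dixon, M. du Sautoy, A. Mann, D. Segal, *Analytic pro-p groups*, 2nd ed., Cambridge University Press, 1999.

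[J] W. Johnson, *Dp-finite fields I: infinitesimals and positive characteristic*, arXiv:1903.11322.

[KOU] I. Kaplan, A. Onshuus, A. Usvyatsov, *Additivity of the dp-rank*, Trans. Amer. Math. Soc. 365 (2013), 5783–5804.

[KS] I. Kaplan, S. Shelah, *Chain conditions in dependent groups*, arXiv:1112.0807.

[M] A. Myasnikov, *Definable invariants of bilinear mappings*, Siberian Math. J. 31 (1990).

[MT1] D. Macpherson, K. Tent, *Pseudofinite groups with NIP theory and definability in finite simple groups*, arXiv:1202.3304.

[MT2] D. Macpherson, K. Tent, *Profinite groups with NIP theory and p-adic analytic groups*, arXiv:1603.02179.

[RZ] L. Ribes, P. Zalesskii, *Profinite groups*, Springer.

[S1] P. Simon, *A guide to NIP theories*, Cambridge University Press, 2015.

[S2] P. Simon, *On dp-minimal ordered structures*, arXiv:0909.4242.

[St] A. Stonestrom, *On non-abelian dp-minimal groups*, arXiv:2308.04209.

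[W] F. O. Wagner, *Dp-minimal groups*, arXiv:2403.12111.
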